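\documentclass[aps,preprint,tightenlines,nofootinbib,amssymb]{revtex4-1}
\usepackage{amssymb,amsmath,slashed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\BR}{{\rm BR}}

\begin{document}
\title{Lepton flavor violation from narrow scalars produced with a photon at future lepton colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neutral scalar $H$ that decays through small Yukawa couplings $h_{\alpha\beta}$ to the charged leptons is very narrow. It can be produced on shell in $e^+e^-\to\gamma H$ and then decay in a lepton flavor violating (LFV) way. We show that the total width alone relates this rate to that of the corresponding three-body lepton decay, and that the largest possible rate scales as the square root of the decay branching ratio. The $\mu\to eee$ limit, which excludes an observable off-shell $e\mu$ signal, thus allows thousands of $\gamma e\mu$ events at CEPC or FCC-ee. We bound the leading backgrounds analytically at tree level and adopt a benchmark detector performance. For two couplings of similar size, the reach extends to $|h_{ee}h_{e\mu}|\simeq6\times10^{-10}$, beyond the final goal of Mu3e, and to $|h_{ee}h_{e\tau}|,\,|h_{ee}h_{\mu\tau}|\simeq3\times10^{-9}$, about three orders of magnitude beyond off-shell searches with the same data. For any Yukawa matrix with ${\rm Tr}\,h^\dagger h\le2\times10^{-3}$ and any mass from 50 to 230 GeV, the $\tau$ channels are more sensitive than the corresponding $\tau$ decays at Belle II with 50 ab$^{-1}$. The analysis is extended to a doubly-charged scalar in $e^-e^-$ collisions.
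\end{abstract}
\maketitle

\section{Introduction}

Neutrino oscillations show that lepton flavor is not conserved, yet the neutrino masses alone induce no observable lepton flavor violation (LFV) among the charged leptons. Many extensions of the Standard Model (SM), such as left-right symmetric and two-Higgs doublet models, contain neutral or doubly-charged scalars that do. Dev, Mohapatra and Zhang studied the prospects for such scalars at future lepton colliders in a model-independent way~\cite{Dev:2019,Dev:2017,Dev:2018}. For a neutral scalar $H$, they showed that associated production with leptons tests individual couplings $h_{\alpha\beta}$, while the off-shell process $e^+e^-\to\ell_\alpha^\pm\ell_\beta^\mp$ tests the products $|h_{ee}h_{e\tau}|$ and $|h_{ee}h_{\mu\tau}|$ down to about $10^{-4}$. They found the $e\mu$ counterpart of the latter process to be unobservable because of the $\mu\to eee$ limit.

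Both types of search have since been developed further. Associated production was studied in Refs.~\cite{Li:2019,Zhang:2026,Deka:2026}, and a recent simulation for the Future Circular Collider (FCC-ee) reaches $|h_{e\mu}|\simeq1.7\times10^{-3}$ at $m_H=146$ GeV~\cite{Deka:2026}. For off-shell production see Refs.~\cite{Murakami,Li:2018,Altmannshofer}. The low-energy situation has changed as well. The muon $g-2$ now agrees with the SM prediction~\cite{WP25}, so the relevant targets are the rare decays. The Mu3e experiment aims to improve the SINDRUM limit on the branching ratio, $\BR(\mu\to eee)<10^{-12}$~\cite{SINDRUM}, to $10^{-16}$~\cite{Mu3e}. With 50 ab$^{-1}$, Belle II is expected to reach $4.7\times10^{-10}$ for $\tau\to eee$, similar to FCC-ee, and $3\times10^{-10}$ for $\tau^-\to\mu^-e^+e^-$ (see the compilations in Refs.~\cite{Allwicher,Altmannshofer}).

In this paper we show that, for a narrow scalar, the process
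\begin{eqnarray}
\label{eqn:process}
e^+e^-\to\gamma H\,,\qquad H\to\ell_\alpha^\pm\ell_\beta^\mp\quad(\alpha\neq\beta)
\end{eqnarray}
can go beyond all these projections at the Circular Electron-Positron Collider (CEPC) or FCC-ee. The production step was computed in Ref.~\cite{Dev:2018} as a probe of $h_{ee}$, and was left out of the LFV analysis of Ref.~\cite{Dev:2019} because it conserves flavor. With the decay included, it involves the same two couplings as the off-shell process and the rare decays. Its rate, however, is of second rather than fourth order in the couplings when they also determine the width of $H$.

Several ingredients are known. Radiative return is a standard way to look for a resonance of unknown mass~\cite{Karliner}. The closest applications are to sneutrinos recoiling against a photon, with $e^+e^-$ or cascade decays~\cite{Choudhury}, and to doubly-charged bosons in $e^-e^-$ collisions~\cite{Cuypers,Mukhopadhyaya}. Sneutrino exchange in $e^+e^-\to e\mu$ was considered in Ref.~\cite{Sun}. Decay limits were used to bound LFV at known resonances in Refs.~\cite{Barger,Nussinov,Gabrielli}. Our background rejection adapts the endpoint method of Refs.~\cite{Dam,Altmannshofer} to the frame recoiling against the photon. To our knowledge, the new results are the sharp relation between the process~(\ref{eqn:process}) and the three-body decays, the analytic bounds on its backgrounds, and the resulting reach.

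Section~\ref{sec:neutral} treats the neutral scalar, first the signal, then the SM background and finally the prospects. Section~\ref{sec:dcs} carries the results over to a doubly-charged scalar, and Section~\ref{sec:conclusion} summarizes them. All our numbers follow from the closed formulas in the text; no event simulation is used.

\section{Radiative LFV induced by neutral scalar}
\label{sec:neutral}

We use the effective couplings of Ref.~\cite{Dev:2019} for a real, hadrophobic scalar,
\begin{eqnarray}
{\cal L}_Y \ = \ h_{\alpha\beta}\,\bar\ell_{\alpha,L}H\ell_{\beta,R}+{\rm H.c.}\,,
\end{eqnarray}
but allow $h$ to be an arbitrary complex matrix. Define $a_{\alpha\alpha}=|h_{\alpha\alpha}|^2$, and $a_{\alpha\beta}=|h_{\alpha\beta}|^2+|h_{\beta\alpha}|^2$ for $\alpha\ne\beta$. Neglecting lepton masses, the charge-summed partial widths are $m_Ha_{\alpha\beta}/8\pi$. The total width $\Gamma_H$ therefore obeys
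\begin{eqnarray}
\label{eqn:T}
T \ \equiv \ \frac{8\pi\Gamma_H}{m_H} \ \ge \ {\rm Tr}\,h^\dagger h\,,
\end{eqnarray}
with equality if $H$ decays only into charged leptons. Whenever we quote a value of $|h_{\alpha\beta}|$, we mean the symmetric case $a_{\alpha\beta}=2|h_{\alpha\beta}|^2$.

At low energies, $H$ exchange gives the interaction
\begin{eqnarray}
\frac{1}{m_H^2}\left[\bar e(h_{e\mu}P_R+h_{\mu e}^*P_L)\mu\right]\left[\bar e(h_{ee}P_R+h_{ee}^*P_L)e\right].
\end{eqnarray}
We use the following standard result~\cite{Kuno}. With coefficient $2\sqrt2G_Fg$, the operators
\begin{eqnarray}
\label{eqn:ops}
(\bar eP_R\mu)(\bar eP_Re)\,,\quad(\bar e\gamma^\rho P_R\mu)(\bar e\gamma_\rho P_Le)\,,\quad(\bar e\gamma^\rho P_R\mu)(\bar e\gamma_\rho P_Re)
\end{eqnarray}
contribute $|g|^2/8$, $|g|^2$ and $2|g|^2$ respectively to $\BR(\mu\to eee)$. The same holds for $L\leftrightarrow R$, and there is no interference for $m_e\to0$. By a Fierz identity, $(\bar eP_R\mu)(\bar eP_Le)$ is $-1/2$ times the second operator, so the total weight is $1/8+1/4=3/8$. In $\tau^-\to\mu^-e^+e^-$ there are no identical particles, and each scalar operator has weight $1/4$. Hence
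\begin{eqnarray}
\label{eqn:mu3e}
\BR(\mu\to eee)&=&\frac{3a_{ee}a_{e\mu}}{64G_F^2m_H^4}\,,\\
\label{eqn:tau3l}
\BR(\tau\to eee)&=&B_\ell\,\frac{3a_{ee}a_{e\tau}}{64G_F^2m_H^4}\,,\qquad
\BR(\tau^-\to\mu^-e^+e^-)=B_\ell\,\frac{a_{ee}a_{\mu\tau}}{16G_F^2m_H^4}\,,
\end{eqnarray}
where $B_\ell=0.178$ is the leptonic branching ratio of the $\tau$. The last formula omits a second amplitude involving the different product $h_{e\mu}h_{e\tau}$.\footnote{These rates are larger than those of Ref.~\cite{Dev:2017}, by a factor of three for $eee$ and two for $\mu ee$. This favors the decay experiments in all comparisons below.}

\subsection{On-shell LFV with a photon}

To cover both types of scalar, consider massless fermions with charges $Q_{1,2}$ and momenta $p_{1,2}$, annihilating through a vertex $gP_R$ into a scalar of mass $m$ and a photon of momentum $k$. Let $x=m^2/s$, let $\theta$ be the photon polar angle, and write
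\begin{eqnarray}
d_{1,2} \ \equiv \ p_{1,2}\cdot k \ = \ \tfrac14s(1-x)(1\mp\cos\theta)\,,\qquad d \ \equiv \ d_1+d_2\,.
\end{eqnarray}
Emission from the two fermions and from the scalar gives
\begin{eqnarray}
{\cal M}=eg\,\bar v(p_2)\left[-Q_1\frac{(\slashed p_1-\slashed k)\slashed\epsilon}{2d_1}-Q_2\frac{\slashed\epsilon(\slashed p_2-\slashed k)}{2d_2}+(Q_1+Q_2)\frac{(p_1+p_2)\cdot\epsilon}{d}\right]P_Ru(p_1)\,.
\end{eqnarray}
The Dirac equation turns the first two numerators into $2p_1\cdot\epsilon-\slashed k\slashed\epsilon$ and $2p_2\cdot\epsilon+\slashed k\slashed\epsilon$. The charges then factor out, as expected on general grounds~\cite{Brown}:
\begin{eqnarray}
{\cal M}=eg\,\zeta\;\bar v\left[J\cdot\epsilon+\frac{d}{2d_1d_2}\slashed k\slashed\epsilon\right]P_Ru\,,\qquad
J=\frac{p_2}{d_2}-\frac{p_1}{d_1}\,,\qquad\zeta=\frac{Q_1d_2-Q_2d_1}{d}\,.
\end{eqnarray}
We have $J^2=-s/(d_1d_2)$, $J\cdot k=0$ and $d_2J\cdot p_1=-d_1J\cdot p_2=s/2$. The square of the first term, the interference and the square of the second term add up to
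\begin{eqnarray}
\label{eqn:M2}
\sum|{\cal M}|^2=e^2|g|^2\zeta^2\,\frac{s^2-2sd+2d^2}{d_1d_2}=\frac{8e^2|g|^2\zeta^2(1+x^2)}{(1-x)^2\sin^2\theta}\,.
\end{eqnarray}
The unpolarized cross section is $d\sigma/d\cos\theta=(1-x)\sum|{\cal M}|^2/(128\pi s)$, and the photon pseudorapidity satisfies $d\eta=d\cos\theta/\sin^2\theta$.

For $e^+e^-\to\gamma H$ we have $\zeta^2=1$, and two chiralities contribute with $|g|=|h_{ee}|$. Integrating over $|\eta|<2.5$, the narrow-width cross section for the process~(\ref{eqn:process}) is
\begin{eqnarray}
\label{eqn:sigma}
\sigma_{\alpha\beta}=\frac{5\alpha}{2s}F(x)\,\kappa_{\alpha\beta}\,,\qquad F(x)\equiv\frac{1+x^2}{1-x}\,.
\end{eqnarray}
All the model dependence is in the parameter
\begin{eqnarray}
\label{eqn:kappa}
\kappa_{\alpha\beta} \ \equiv \ a_{ee}\BR(H\to\ell_\alpha^\pm\ell_\beta^\mp) \ = \ \frac{a_{ee}a_{\alpha\beta}}{T} \ = \ a_{\alpha\beta}\BR(H\to e^+e^-)\,.
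\end{eqnarray}

The couplings can now be eliminated between Eqs.~(\ref{eqn:mu3e}) and (\ref{eqn:kappa}):
\begin{eqnarray}
\label{eqn:relation}
\BR(\mu\to eee)=\frac{3\,T\kappa_{e\mu}}{64G_F^2m_H^4}\,,
\end{eqnarray}
and similarly for the $\tau$. At a fixed decay rate, a narrower scalar gives a larger collider signal. The width cannot be arbitrarily small, since Eq.~(\ref{eqn:T}) gives
\begin{eqnarray}
\label{eqn:AMGM}
T\ge a_{ee}+a_{\alpha\beta}\ge2\sqrt{a_{ee}a_{\alpha\beta}}=2\sqrt{T\kappa_{\alpha\beta}}\,,\qquad\text{i.e.}\qquad T\ge4\kappa_{\alpha\beta}\,.
\end{eqnarray}
Inserting this into Eq.~(\ref{eqn:relation}), we obtain
\begin{eqnarray}
\label{eqn:sharp}
\kappa_{e\mu} \ \le \ \frac{4}{\sqrt3}\,G_Fm_H^2\sqrt{\BR(\mu\to eee)}\,.
\end{eqnarray}
This holds for any Yukawa matrix and any additional decay modes. It is saturated if and only if $H$ decays into $e^+e^-$ and $e^\pm\mu^\mp$ with 50\% probability each, so the decay limit implies no stronger bound. The SINDRUM limit allows $\kappa_{e\mu}$ up to $2.7\times10^{-7}\,(m_H/100\ {\rm GeV})^2$. For $m_H=200$ GeV and $\sqrt s=240$ GeV, this is a cross section of 0.6 fb.

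For comparison, $s$-channel exchange of an off-shell $H$ gives
\begin{eqnarray}
\label{eqn:off}
\sigma_{\rm off}(e^+e^-\to\mu^\pm\tau^\mp)=\frac{a_{ee}a_{\mu\tau}}{16\pi s(1-x)^2}\,,\qquad
\frac{\sigma_{\mu\tau}}{\sigma_{\rm off}}=5\alpha(1+x^2)(1-x)\frac{m_H}{\Gamma_H}\,.
\end{eqnarray}
For $x\to0$, $\sqrt s=240$ GeV and a $\tau$ efficiency of 60\%, the first formula gives $1.6\times10^5|h_{ee}h_{\mu\tau}|^2$ fb, in agreement with Table II of Ref.~\cite{Dev:2017}. The second shows that the photon brings no gain for the width $\Gamma_H=10$ GeV adopted there. If instead the width comes from couplings of order $10^{-4}$, then $m_H/\Gamma_H\sim10^9$.

\subsection{Event selection and SM background}

Let $q=p_1+p_2-k$ be the momentum recoiling against the photon. For an electron or muon of momentum $p$, define
\begin{eqnarray}
x_\gamma=\frac{q^2}{s}=1-\frac{2E_\gamma}{\sqrt s}\,,\qquad y=\frac{2p\cdot q}{q^2}\,,\qquad z=\frac{p\cdot k}{q\cdot k}\,.
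\end{eqnarray}
In the rest frame of $q$, $y$ is the lepton energy in units of $\sqrt{q^2}/2$, and $z=y(1-\cos\theta^*)/2$, with $\theta^*$ the angle to the photon. We require the following:
\begin{enumerate}
\item[({\it i})] {\it Final state:} A photon and two leptons of different flavors, all with $|\eta|<2.5$, and no other tracks. As in Refs.~\cite{Dam,Altmannshofer}, a $\tau$ is identified only through decays with two or more pions, with branching ratio $B_h=0.475$, so that fakes from $e$ and $\mu$ can be neglected.
\item[({\it ii})] {\it Recoil mass:} $|x_\gamma-x|<w/2$, with $w=0.01$.
\item[({\it iii})] {\it Isolation and endpoint:} Each $e$ or $\mu$ has $0.1<z<0.9$ and $y>1-\delta$, with $\delta=0.01$.
\end{enumerate}

The signal lies inside the window ({\it ii}) for $T\ll0.1$. It has $y=1$ in the $e\mu$ channel and $y=1-m_\tau^2/m_H^2>0.998$ in the $\tau$ channels for $m_H\ge50$ GeV. The decay is isotropic, so $z$ is uniformly distributed and its cut keeps 80\% of the events. In the laboratory, a decay lepton of energy $E\le\sqrt s/2$ has angular density $E^2/(\pi m_H^2)\le1/(4\pi x)$. The regions $|\eta|>2.5$ cover a solid angle $4\pi(1-\tanh2.5)$. Subtracting the maximal loss for both leptons, the acceptance is at least
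\begin{eqnarray}
\label{eqn:A}
A(x)=0.8-\frac{2(1-\tanh2.5)}{x}=0.8-\frac{0.0268}{x}\,.
\end{eqnarray}
For an integrated luminosity $L$, we take the signal yield to be $S=\varepsilon LA\sigma_{\alpha\beta}$, with $\varepsilon=0.25$ for $e\mu$ and $\varepsilon=0.25B_h$ for $\ell\tau$ ($\ell=e,\mu$). The factor 0.25 is an assumption, equal to the one used for $\tau$ final states in Refs.~\cite{Dam,Altmannshofer}. It is meant to cover detector losses and additional radiation. At leading logarithmic order~\cite{Kuraev}, the latter leaves a fraction of roughly $(1+3\beta/4)\delta^\beta\simeq0.45$, with $\beta\simeq0.2$ for the initial and final leptons together.

The leading backgrounds come from $e^+e^-\to\tau^+\tau^-\gamma$ and $\mu^+\mu^-\gamma$. For massless leptons, the tree-level cross sections for initial- and final-state radiation are~\cite{Bonneau,Ellis}
\begin{eqnarray}
\frac{d\sigma_I}{dx_\gamma d\eta}&=&\frac{\alpha}{\pi}\,\sigma_0(x_\gamma s)\left[F(x_\gamma)-\frac{1-x_\gamma}{2}\sin^2\theta\right],\\
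\frac{d\sigma_F}{dx_\gamma dz}&=&\frac{\alpha}{2\pi}\,\sigma_0(s)\left[\frac{F(x_\gamma)}{z(1-z)}-2(1-x_\gamma)\right].
\end{eqnarray}
Here $\alpha=1/137$, and $\sigma_0$ is the Born cross section for muon pairs. With $\alpha(m_Z)=1/128$ and $\sin^2\theta_W=0.231$, it is
\begin{eqnarray}
\sigma_0(s)=\frac{9.96\times10^7\ {\rm fb\,GeV}^2}{s}\left[1+\frac{0.125\,s^2}{(s-m_Z^2)^2+m_Z^2\Gamma_Z^2}\right],
\end{eqnarray}
up to a $\gamma$--$Z$ interference term below 1\%. We drop the negative terms, and apply only the photon $\eta$ cut to $\sigma_I$ and only the $z$ cut to $\sigma_F$. Each step can only increase the result. The Cauchy--Schwarz inequality bounds their interference, giving $\sigma\le(\sqrt{\sigma_I}+\sqrt{\sigma_F})^2$ in any region of phase space. To leading order in $w$, the number of events of either flavor in the window is thus at most
\begin{eqnarray}
\label{eqn:N}
N=Lw\,\frac{\alpha}{\pi}F(x)\left[\sqrt{5\,\sigma_0(m_H^2)}+\sqrt{\sigma_0(s)\ln9}\right]^2.
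\end{eqnarray}

Next we bound the probability that a lepton from $\tau$ decay has $y>1-\delta$, for any $\tau$ spin state. In the $\tau$ rest frame, let the lepton have energy $um_\tau/2$ and direction $\vec n$. The decay distribution is the expectation value of the positive operator~\cite{Kuno}
\begin{eqnarray}
d\Pi=B_\ell\,\frac{u^2}{2\pi}\left[3-2u\pm(1-2u)\,\vec\sigma\cdot\vec n\right]du\,d\Omega\,.
\end{eqnarray}
The bracket has eigenvalues $2$ and $4-4u$, so it is at most $2$ for $u\ge1/2$. Let $\beta_\tau$ be the $\tau$ velocity in the rest frame of $q$, and $c$ the cosine of the angle between $\vec n$ and the boost axis. Then $y=u(1+\beta_\tau c)/2$. The cut $y>1-\delta$ forces $u>1/2$ and $c>0$, and hence $v\equiv u(1+c)/2>1-\delta$. Changing variables from $c$ to $v$,
\begin{eqnarray}
\label{eqn:endpoint}
\Pi(y>1-\delta)\le B_\ell\int_{1-\delta}^1dv\int_v^14u\,du=B_\ell\int_{1-\delta}^12(1-v^2)\,dv\le2B_\ell\delta^2\,.
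\end{eqnarray}
This is an operator inequality, so the bounds for the two $\tau$ leptons multiply, whatever their spin correlation.

In the $e\mu$ channel a muon can also be mistaken for an electron, through hard bremsstrahlung in the calorimeter. For its probability we take $P_{\mu e}=4\times10^{-6}$, the value inferred in Ref.~\cite{Dam} from NA62 data for 45 GeV muons. Counting the two charge assignments, the backgrounds are at most
\begin{eqnarray}
\label{eqn:B}
b_{e\mu}=N\left(2P_{\mu e}+8B_\ell^2\delta^4\right)=8.0\times10^{-6}N\,,\qquad
b_{\ell\tau}=4B_\ell B_h\delta^2N=3.4\times10^{-5}N\,.
\end{eqnarray}
We have neglected lepton masses in production, and the difference of order $\delta$ between the $z$ of an endpoint lepton and that of its parent. Both are effects of a few percent.

The choices of $w$ and $\delta$ suit a crystal calorimeter with $\sigma_E/E\simeq3\%/\sqrt{E/{\rm GeV}}$~\cite{Lucchini}. In the mass ranges used below, this gives $\sigma(x_\gamma)<0.004$ and $\sigma_y=(1-z)\sigma(x_\gamma)/x\lesssim\delta$. Unbiased smearing replaces $\delta^2$ by at most $\delta^2+\sigma_y^2$ in Eq.~(\ref{eqn:endpoint}). To allow for this, we do not apply the efficiency factor 0.25 to the backgrounds.

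The endpoint cut also removes two-body decays of on-shell $W$ pairs. In the $e\mu$ channel the missing energy in the rest frame of $q$ is below $\delta\sqrt{q^2}$, so $m_{\ell\nu}^2\le4E_\ell E_\nu\le2\delta q^2<(33\ {\rm GeV})^2$ for $m_H\le230$ GeV. In the $\ell\tau$ channels, the $\tau$ and all the neutrinos together have a squared mass $(1-y)q^2<(24\ {\rm GeV})^2$. We have not computed the remaining contributions, from off-shell or radiative $W$ decays, four-lepton events with lost tracks, and pions misidentified as leptons. Their possible impact is quantified below.

\subsection{Prospects}

As benchmarks we take the CEPC runs at $\sqrt s=m_Z$, 160 GeV and 240 GeV, with 100, 6 and 20 ab$^{-1}$~\cite{CEPC}. We use them for the mass ranges 50--85, 85--150 and 150--230 GeV respectively. The FCC-ee luminosities are of the same order. The backgrounds are smooth in $x_\gamma$, and we assume that they are normalized from the data. We require both ten signal events, as in Ref.~\cite{Dev:2019}, and $S\ge2\sqrt{S+b}$, as in Ref.~\cite{Altmannshofer}. The smallest testable value of $\kappa$ is then
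\begin{eqnarray}
\label{eqn:reach}
\kappa^*=\frac{2s\,S^*(b)}{5\alpha\,\varepsilon L\,A(x)F(x)}\,,\qquad S^*(b)=\max\left\{10,\ 2+2\sqrt{1+b}\right\}.
\end{eqnarray}
It is evaluated in Table~\ref{tab:kappa}. By Eq.~(\ref{eqn:AMGM}), a scalar with $\kappa\ge\kappa^*$ has $c\tau$ below a micron, so its decay is prompt.

\begin{table}[t]
\caption{Accepted signal cross section, bounds on the backgrounds and reach in $\kappa$, from Eqs.~(\ref{eqn:sigma}), (\ref{eqn:A}), (\ref{eqn:N}), (\ref{eqn:B}) and (\ref{eqn:reach}). Energies and masses are in GeV.}
\label{tab:kappa}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\sqrt s$&$m_H$&$A\sigma/\kappa$ [fb]&$N$&$b_{e\mu}$&$b_{\ell\tau}$&$10^9\kappa^*_{e\mu}$&$10^9\kappa^*_{\ell\tau}$\\ \hline
91.19&50&$9.5\times10^5$&$2.4\times10^7$&190&800&1.2&5.2\\
&70&$2.1\times10^6$&$4.6\times10^7$&370&1600&0.77&3.2\\
&85&$8.8\times10^6$&$2.4\times10^8$&1900&8000&0.41&1.7\\
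160&100&$3.8\times10^5$&$1.0\times10^5$&0.8&3.4&17&37\\
&146&$2.2\times10^6$&$1.1\times10^5$&0.9&3.8&3.1&6.5\\
240&200&$4.6\times10^5$&$8.0\times10^4$&0.6&2.7&4.4&9.2\\
&230&$2.1\times10^6$&$3.1\times10^5$&2.5&10&0.93&2.0
\end{tabular}
\end{ruledtabular}
\end{table}

Consider first a scalar that decays only through $h_{ee}$ and one LFV coupling. With $\rho=\sqrt2\,|h_{\alpha\beta}/h_{ee}|$, Eq.~(\ref{eqn:kappa}) gives the reach
\begin{eqnarray}
\label{eqn:product}
|h_{ee}h_{\alpha\beta}|=\frac{\kappa^*}{\sqrt2}\left(\rho+\frac1\rho\right).
\end{eqnarray}
Table~\ref{tab:product} lists it for $\rho=1$. A hierarchy of ten in either direction weakens it by a factor of five. In the $\tau$ channels, the tabulated reach exceeds that of Belle II by factors between 260 and $2.6\times10^4$. It exceeds that of a background-free off-shell search by factors of 500 to 1600, except at 100 GeV, where the factor is about 40. For the setup of Ref.~\cite{Dev:2019}, namely 240 GeV with 5 ab$^{-1}$, the reach in $|h_{ee}h_{\mu\tau}|$ at $m_H=200$ GeV improves from $3.4\times10^{-5}$ to $5.2\times10^{-8}$.

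\begin{table}[t]
\caption{Reach in the coupling products, in units of $10^{-9}$. The photon channels are for $\rho=1$ in Eq.~(\ref{eqn:product}), and the $\gamma\mu\tau$ column also applies to $|h_{ee}h_{e\tau}|$. The decay columns follow from Eqs.~(\ref{eqn:mu3e}) and (\ref{eqn:tau3l}) with branching ratios of $10^{-12}$, $10^{-16}$ and $3\times10^{-10}$. The off-shell column is the best of the three runs, from Eq.~(\ref{eqn:off}) with ten events, 60\% efficiency and no background, as in Ref.~\cite{Dev:2019}.}
\label{tab:product}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
&\multicolumn{3}{c}{$|h_{ee}h_{e\mu}|$}&\multicolumn{3}{c}{$|h_{ee}h_{\mu\tau}|$}\\
$m_H$ [GeV]&$\gamma e\mu$&SINDRUM&Mu3e&$\gamma\mu\tau$&Belle II&off-shell\\ \hline
50&1.8&95&0.95&7.4&3400&6600\\
70&1.1&190&1.9&4.6&6600&3900\\
85&0.57&280&2.8&2.5&9800&1200\\
100&25&380&3.8&52&14000&1900\\
146&4.4&810&8.1&9.2&29000&11000\\
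200&6.2&1500&15&13&54000&17000\\
230&1.3&2000&20&2.8&72000&4500
\end{tabular}
\end{ruledtabular}
\end{table}

In the $e\mu$ channel, a scalar saturating Eq.~(\ref{eqn:sharp}) at the SINDRUM limit would give about 7000 selected events for $m_H=70$ GeV, and about 2500 for $m_H=200$ GeV. For $\rho=1$, the reach passes the final Mu3e goal for masses of roughly 62--85, 140--150 and 175--230 GeV. At 85 and 230 GeV it corresponds to $\BR(\mu\to eee)=4\times10^{-18}$ and $4\times10^{-19}$. The individual couplings in the photon columns of Table~\ref{tab:product} are below $3\times10^{-4}$, well within the muonium, $g-2$ and LEP limits~\cite{Dev:2017,Deka:2026}. The same two couplings induce $\mu\to e\gamma$ and $\mu-e$ conversion only at loop level.

The last form of Eq.~(\ref{eqn:kappa}) allows a comparison with associated production, for any decay pattern. The reach in a single LFV coupling is $|h_{\alpha\beta}|^2=\kappa^*/[2\BR(H\to e^+e^-)]$. At $m_H=146$ GeV,
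\begin{eqnarray}
|h_{e\mu}|=\frac{3.9\times10^{-5}}{\sqrt{\BR(H\to e^+e^-)}}\,.
\end{eqnarray}
This improves on the value $1.7\times10^{-3}$ of Ref.~\cite{Deka:2026} once $\BR(H\to e^+e^-)$ exceeds $6\times10^{-4}$.

We now turn to a general Yukawa matrix. Equations~(\ref{eqn:tau3l}) and (\ref{eqn:kappa}) show that the photon channel tests smaller values of $a_{ee}a_{\mu\tau}$ than Belle II whenever
\begin{eqnarray}
\label{eqn:Tc}
T<T_c\equiv\frac{16G_F^2m_H^4}{B_\ell\,\kappa^*_{\ell\tau}}\times\left(3\times10^{-10}\right).
\end{eqnarray}
For $a_{ee}a_{e\tau}$ the critical value is 2.1 times larger. To bound $T_c$ at all masses, we replace $\sigma_0(m_H^2)$ in Eq.~(\ref{eqn:N}) by its maximum over each range, attained at 85 GeV, on the $Z$ peak and at 150 GeV respectively. Then $b\le CF(x)$ with $C$ constant in each range. Both $A$ and $F$ increase with $m_H$, while $S^*(CF)/F$ decreases with $F$. It therefore suffices to evaluate Eqs.~(\ref{eqn:reach}) and (\ref{eqn:Tc}) at the lower end of each range:
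\begin{eqnarray}
\begin{array}{lll}
50\text{--}85\ {\rm GeV}:&\quad\kappa^*_{\ell\tau}\le5.7\times10^{-9}\,,&\quad T_c>4\times10^{-3}\,,\\
85\text{--}150\ {\rm GeV}:&\quad\kappa^*_{\ell\tau}\le9.4\times10^{-8}\,,&\quad T_c>2\times10^{-3}\,,\\
150\text{--}230\ {\rm GeV}:&\quad\kappa^*_{\ell\tau}\le2.5\times10^{-8}\,,&\quad T_c>7\times10^{-2}\,.
\end{array}
\end{eqnarray}
Thus, {\it for every mass from 50 to 230 GeV and every flavor structure with $T\le2\times10^{-3}$, the photon channel is more sensitive to $|h_{ee}h_{e\tau}|$ and $|h_{ee}h_{\mu\tau}|$ than Belle II with 50 ab$^{-1}$}. The gain in the coupling product is $\sqrt{T_c/T}$. For purely leptonic decays the condition reads $({\rm Tr}\,h^\dagger h)^{1/2}\le0.044$, which is six times the coupling of the SM Higgs boson to the $\tau$. In particular, a $\tau\to eee$ signal at Belle II due to such a scalar would imply an observable $\gamma e\tau$ peak.

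These results depend only mildly on the treatment of the background, because $S^*(\lambda b)\le\sqrt\lambda\,S^*(b)$ for $\lambda\ge1$. A total background ten times larger than Eq.~(\ref{eqn:B}) raises $\kappa^*$ by a factor of at most 3.2. Adding 100 events to each window raises it by at most 2.4. A calorimeter that requires four times larger $w$ and $\delta$ raises it by at most 8. The gain in the $\tau$ channels of Table~\ref{tab:product} survives each of these changes, with $T_c$ reduced in proportion. The margin over Mu3e is smaller and does depend on the detector. It could also grow, since $dE/dx$ information can lower $P_{\mu e}$ substantially~\cite{Dam}. Without the misidentified muons, the reach at 85 GeV would be $|h_{ee}h_{e\mu}|=6\times10^{-11}$.

\section{Radiative LFV induced by doubly-charged scalar}
\label{sec:dcs}

For a doubly-charged scalar of mass $M_{\pm\pm}$ we take
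\begin{eqnarray}
{\cal L}_Y \ = \ f_{\alpha\beta}H^{++}\,\overline{\ell_\alpha^c}\,P_R\ell_\beta+{\rm H.c.}\,,
\end{eqnarray}
with $f$ symmetric. Left-handed couplings give the same unpolarized rates. The analog of Eq.~(\ref{eqn:process}) is $e^-e^-\to\gamma H^{--}$, followed by $H^{--}\to\ell_\alpha^-\ell_\beta^-$. The production process was studied in Ref.~\cite{Mukhopadhyaya}, and Ref.~\cite{Cuypers} showed that radiative return in $e^-e^-\to\mu^-\mu^-$ probes couplings below $10^{-3}$. Our addition here is only the relation to the three-body decays for the $e\mu$, $e\tau$ and $\mu\tau$ final states.

Equation~(\ref{eqn:M2}) applies with one chirality, $g=2f_{ee}$ and $\zeta^2=\cos^2\theta=\tanh^2\eta$. Integrating over $|\eta|<2.5$ gives
\begin{eqnarray}
\sigma_{\alpha\beta}=\frac{2\alpha}{s}\,(2.5-\tanh2.5)\,F(x)\,\tilde\kappa_{\alpha\beta}\,,\qquad\tilde\kappa_{\alpha\beta}=|f_{ee}|^2\,\BR(H^{--}\to\ell_\alpha^-\ell_\beta^-)\,.
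\end{eqnarray}
The partial widths are $M_{\pm\pm}a_{\alpha\beta}/8\pi$, now with $a_{\alpha\beta}=(2-\delta_{\alpha\beta})|f_{\alpha\beta}|^2$. Equations~(\ref{eqn:kappa}), (\ref{eqn:AMGM}), (\ref{eqn:A}) and (\ref{eqn:product}) therefore hold with $h\to f$. At low energies, a Fierz transformation gives the third operator in Eq.~(\ref{eqn:ops}), with a coefficient of modulus $|f_{ee}f_{e\mu}|/M_{\pm\pm}^2$. It follows that
\begin{eqnarray}
\BR(\mu\to eee)=\frac{|f_{ee}f_{e\mu}|^2}{4G_F^2M_{\pm\pm}^4}=\frac{T\tilde\kappa_{e\mu}}{8G_F^2M_{\pm\pm}^4}\,,\qquad
\tilde\kappa_{e\mu}\le\sqrt2\,G_FM_{\pm\pm}^2\sqrt{\BR(\mu\to eee)}\,.
\end{eqnarray}
The bound is again saturated for branching ratios of 50\% each. The same relations hold for $\tau^-\to e^+e^-e^-$ and $\tau^-\to\mu^+e^-e^-$, with $f_{e\mu}$ replaced by $f_{e\tau}$ and $f_{\mu\tau}$ and the branching ratio divided by $B_\ell$.

The LHC limits on $M_{\pm\pm}$ are now about 1 TeV~\cite{ATLAS}, so we consider unpolarized $e^-e^-$ collisions at 1.5 TeV with 1 ab$^{-1}$. There is no annihilation into $\mu$ or $\tau$ pairs. As an estimate, we neglect the other backgrounds and beamstrahlung, and require ten events with the efficiencies of Section~\ref{sec:neutral}. For $M_{\pm\pm}=1.2\ (1.4)$ TeV we find $A\sigma/\tilde\kappa=1.1\ (4.0)\times10^4$ fb. At $\rho=1$ the reach is
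\begin{eqnarray}
|f_{ee}f_{e\mu}|\simeq5.0\ (1.4)\times10^{-6}\,,\qquad|f_{ee}f_{e\tau}|,\ |f_{ee}f_{\mu\tau}|\simeq10\ (3.0)\times10^{-6}\,.
\end{eqnarray}
The first value is below the SINDRUM limit of $3.4\ (4.6)\times10^{-5}$, although it does not reach the final Mu3e goal. The second is more than two orders of magnitude below the Belle II projection $|f_{ee}f_{e\tau}|\simeq1.7\ (2.3)\times10^{-3}$. For comparison, the off-shell reach of a few tens of TeV in $M_{\pm\pm}/|f|$ found in Ref.~\cite{Dev:2019} corresponds to products of order $10^{-3}$ at these masses.

\section{Conclusion}
\label{sec:conclusion}

The LFV signal of a narrow scalar recoiling against a photon is bounded only by the square root of the corresponding rare-decay branching ratio. This opens the coupling product $|h_{ee}h_{e\mu}|$ to future lepton colliders, with a reach that can exceed that of Mu3e. In the $\tau$ channels, the reach improves on off-shell production and on future decay searches by typically three orders of magnitude when the two couplings are comparable. It remains ahead of Belle II for any flavor structure with $8\pi\Gamma_H/m_H\le2\times10^{-3}$, at all masses from 50 to 230 GeV.

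The method needs $m_H<\sqrt s$, a nonzero $h_{ee}$ and a small width. Otherwise, the channels of Ref.~\cite{Dev:2019} and the rare decays remain the relevant probes. The rate relations hold at tree level in the narrow-width limit. The numerical prospects also rest on the stated efficiencies and resolutions, and on the uncomputed backgrounds being subdominant, which a detector simulation should check.

\end{document}
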